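\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\CQFD}{\hfill $\square$\par\medskip}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Extremal shot noises, random coverings and majorizing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an extremal shot noise on $\bbR^d$ with a quasi-concave, uniformly rotated shape function. Its supremum over a compact set $K$ has an explicit distribution. Its infimum does not, since it encodes the covering of $K$ by a Boolean model. We prove that
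$$1+\ln\frac{\bbP(\min_K M\leq v)}{\bbP(M(0)\leq v)}\ \asymp\ 1+\inf_{r>0}\{\rho(r)+g_K(r)^2\},$$
where $\rho$ is given by the bivariate distributions of $M$ at level $v$ and $g_K(r)$ is the expected maximum over $K$ of a Gaussian field with correlation length $r$. The constants are universal: they do not depend on the dimension, the set, the shape, the weights or the level. The estimate holds for all isotropic Boolean models with convex grains and finite mean multiplicity. For max-stable fields with log-concave shape we also show that $\bbE[1/\min_K M]\asymp 1+g_K(r_h)^2$ for an explicit length $r_h$. This gives a majorizing measure theorem for the infimum of Brown--Resnick processes. It also gives the order of the density needed to cover any compact set by random congruent copies of any convex body.
\end{abstract}

\section{Introduction}
This paper is about the low values of extremal shot noises. The fields under study are
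\begin{equation}\label{eq:M}
M(y)=\sup\{m\,h(O^{-1}(y-x));\ (x,m,O)\in\Phi\},\quad y\in\bbR^d,
\end{equation}
where $\Phi$ is a Poisson point process with intensity $dx\,G(dm)\,dO$. The weight measure $G$ lives on $(0,+\infty)$ and $dO$ is the Haar probability on the orthogonal group. We assume that the level sets $\{h>s\}$, $s>0$, of the shape function $h\geq0$ are open and convex. For radial $h$ the rotations play no role, and \eqref{eq:M} is the model of Dombry \cite{Do}. He computed the distribution of $\sup_K M$ for a bounded set $K$. For the infimum he gave an almost sure deterministic lower bound, which is zero for the usual shapes.

The infimum matters in both of the standard applications. In telecommunications \cite{BB}, $M(y)$ is the strongest signal received at $y$, and the event $\{\min_K M\leq v\}$ means that some location in $K$ is out of service. In spatial extremes, the choice $G(dm)=m^{-2}dm$ gives Smith's max-stable storm process \cite{Sm}. The field $1/M$ is then an inverted max-stable process, which Wadsworth and Tawn \cite{WT} proposed as a model for asymptotically independent data, and its maximum over $K$ is $1/\min_K M$.

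The event $\{\min_K M>v\}$ occurs when a Poisson family of convex sets covers $K$. Such coverings have been studied mostly in two regimes. For a fixed dimension and a regular set, Hall \cite{Ha} and Janson \cite{Ja} obtained limit theorems as the grains become small and numerous. For infinitely many shrinking grains, one asks whether covering is almost sure: see Shepp \cite{Sh}, Kahane \cite{Ka}, Bierm\'e and Estrade \cite{BE}, and the recent criterion of Zhou \cite{Zh} for balls on tori. There are also estimates in high dimension for particular targets, such as spheres \cite{BCL} and tori \cite{Ro,BGLPS}. We know of no two-sided estimate that is valid for an arbitrary set and uniform in the dimension.

For Gaussian suprema, such an estimate is Talagrand's majorizing measure theorem \cite{Ta87}. Ding, Lee and Peres \cite{DLP} showed that it also governs the cover times of reversible Markov chains. Mourtada \cite{Mo} characterized the logarithm of the Wills functional by covering numbers and local Gaussian widths. The Wills functional of $K$ is its extremal coefficient in Smith's Gaussian model, so his theorem describes the \emph{supremum} of that field. D\c{e}bicki, Hashorva and Novikov \cite{DHN} study the infimum of a single Brown--Resnick spectral function, which is a different quantity from the one considered here.

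We prove two theorems of this kind for the infimum of $M$. Theorem \ref{theo:tail} determines, up to universal constants, the logarithm of the ratio between the probability that $K$ is not covered and the probability that a given point is not covered. The model enters only through its two-point function, and the set only through a Gaussian maximum. Theorem \ref{theo:cover} concerns max-stable fields with a log-concave shape, and shows that $1/\min_K M$ has the order of the square of a Gaussian maximum. The constants are far from optimal, and we do not treat non-isotropic models or grains that cover a given point infinitely often.

Several ideas come from earlier work. The splitting of a set into a net and pieces of small Gaussian width is used in \cite{Mo}. It is also used by Dirksen, Mendelson and Stollenwerk \cite{DMS} for uniform hyperplane tessellations, and their scaling $w^2/\delta^3$ has the same origin as the exponent $2/3$ in Corollary \ref{cor:23}. The second moment bound is classical in covering problems \cite{Ka}. The comparison of orthogonal and Gaussian matrices is due to Marcus and Pisier \cite{MP}. Adding constraints one at a time is a method from the study of the perceptron \cite{Ta99,Xu}. The lower bounds rest on two further arguments, Lemmas \ref{lem:push} and \ref{lem:width}, which move a point of an arbitrary, possibly non-convex, set out of many grains.

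Section \ref{sec:2} describes the excursion sets of $M$ and introduces the functionals that we use. Section \ref{sec:3} contains the estimate of the lower tail. Section \ref{sec:4} deals with the max-stable case, with applications to coverings by congruent bodies and to Brown--Resnick processes. The Gaussian tools are collected in the appendix.

\section{Geometry of the excursion sets}\label{sec:2}
Throughout, $c$ and $C$ are positive universal constants that may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$. Compact sets are nonempty, and $B(z,r)$ is the closed Euclidean ball. We write $X$ for a standard Gaussian vector and $\theta$ for a uniform unit vector in $\bbR^d$.

\subsection{The Boolean model}
A \emph{grain} is a nonempty, bounded, open and convex subset $L$ of $\bbR^d$. Its volume is $V(L)$ and its surface area is $S(L)$. Let $Q$ be a measure on grains such that
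$$u=\int V(L)\,Q(dL)\in(0,+\infty),$$
and let $\mu$ be the image of $dx\,Q(dL)\,dO$ under $(x,L,O)\mapsto x+OL$. The measure $\mu$ is invariant under the isometries of $\bbR^d$. The \emph{isotropic Boolean model} $Z$ is the union of the grains of a Poisson process with intensity $\mu$. The number of grains that contain a given point has mean $u$, so $\bbP(0\notin Z)=e^{-u}$. For compact $K$, the inclusion $K\subset Z$ is an event because the grains are open.

The excursion set $\{M>v\}$ of \eqref{eq:M} has this form. The measure $Q$ is the image of $G$ under $m\mapsto\{h>v/m\}$, with empty sets discarded, and
$$u=\int_{\bbR^d}G\big((v/h(x),+\infty)\big)\,dx,$$
which we assume to be positive and finite. Since $M$ is lower semi-continuous, it attains its minimum on $K$, and
$$\{\min_K M\leq v\}=\{K\not\subset Z\}.$$

The two-point function of $Z$ is defined by
$$\rho(|y|)=\mu(0\in L,\ y\notin L)=\ln\frac{\bbP(0\notin Z)}{\bbP(0\notin Z,\ y\notin Z)}.$$
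It will be convenient to work with the explicit function
$$\psi(r)=\int\min\Big\{V(L),\frac{rS(L)}{\sqrt d}\Big\}\,Q(dL),\quad r\geq0.$$
This function is continuous, concave and nondecreasing, with $\psi(0)=0$ and $\psi(+\infty)=u$. In particular $\psi(ar)\leq a\psi(r)$ for $a\geq1$.

\subsection{Depth and normal of a grain}
The \emph{depth} of a point $z$ in a grain $L$ is
$$D_z(L)=\min_{|n|=1}\ \sup_{y\in L}\sca{n}{y-z}.$$
It equals ${\rm dist}(z,\partial L)$ if $z\in L$, and $-{\rm dist}(z,L)$ otherwise. We write $D=D_0(L)$. If $n$ attains the minimum for $z=0$, then
\begin{equation}\label{eq:half}
L\subset\{y;\ \sca{n}{y}<D\}.
\end{equation}
Let $n_0(L)$ be a measurable choice of minimizer. We mark each grain with an independent Haar rotation $O$, and we call $n=O^{-1}n_0(OL)$ its \emph{normal}. This vector is also a minimizer. Under $\mu(dL)\,dO$, the pair $(OL,O)$ has the same distribution as $(L,O)$. Hence \emph{the normal is uniform on the sphere and independent of the depth}.

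We will use the bound
\begin{equation}\label{eq:small}
\bbP(|\theta_1|\leq a)\leq 2a\sqrt d,\quad a>0.
\end{equation}
Only the case $a^2\leq1/2$ needs a proof. There, $|X_1|\leq a|X|$ implies $|X_1|\leq\sqrt2\,a\,|(X_2,\dots,X_d)|$, and the density of $X_1$ is at most $(2\pi)^{-1/2}$.

\begin{prop}\label{prop:depth}
For all $r>0$,
$$(1-e^{-1})\psi(r)\leq\mu\big(0<D\leq r/\sqrt d\big)\leq\psi(r)\quad\mbox{and}\quad \psi(r)/26\leq\rho(r)\leq\psi(r).$$
\end{prop}
{\it Proof:}
Fix a grain $L$ with volume $V$ and surface area $S$, and let $V_t$ be the volume of $\{z;\ D_z(L)>t\}$. Then $\mu(D>t)=\int V_t\,dQ$. By the coarea formula, $V-V_t$ is the integral over $s\in(0,t)$ of the surface area of the convex set $\{z;\ D_z(L)>s\}$. Surface area is monotone and continuous on convex bodies \cite{Sch}, so
\begin{equation}\label{eq:deriv}
(V-V_t)/t\ \uparrow\ S\quad\mbox{as }t\downarrow0.
\end{equation}
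The function $t\mapsto V_t$ is log-concave by the Brunn--Minkowski inequality. Therefore
$$V(1-e^{-tS/V})\leq V-V_t\leq\min\{V,tS\},\quad t\geq0.$$
The first claim follows, because $1-e^{-a}\geq(1-e^{-1})\min\{1,a\}$.

The volume of $L\setminus(L-r\theta)$ is at most $V$, and at most $r$ times the $(d-1)$-volume of the projection of $L$ along $\theta$. By Cauchy's formula, the latter volume has mean $S\,\bbE|\theta_1|/2\leq S/\sqrt d$. Hence $\rho\leq\psi$. Conversely, let $|y|=r$. By \eqref{eq:half}, a grain with $0<D\leq r/(4\sqrt d)\leq\sca{n}{y}$ contains $0$ but not $y$. By \eqref{eq:small}, the condition on $n$ has probability at least $1/4$. Thus $\rho(r)\geq\frac14(1-e^{-1})\psi(r/4)\geq\psi(r)/26$.\CQFD

\subsection{Gaussian functionals of a set}
Let $\xi$ be the smooth centered Gaussian field on $\bbR^d$ with covariance $\exp(-|y-y'|^2/2)$. For a compact set $K$ we put
$$g_K(r)=\bbE\max_{y\in K}\xi(y/r),\quad r>0.$$
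By the majorizing measure theorem \cite{Ta87}, $g_K(r)$ is comparable to Talagrand's $\gamma_2$ functional of $K$ for the distance $\min\{|y-y'|/r,1\}$.

The Gaussian width of a compact set $T$ is $w(T)=\bbE\max_{t\in T}\sca{X}{t}$, and we set $w(\emptyset)=0$. The local width of $K$ is $w_K(r)=\sup_{z\in K}w(K\cap B(z,r))$. A set is $r$-separated if its points are at mutual distance at least $r$. We denote by $N(K,r)$ the largest cardinality of an $r$-separated subset of $K$. Note that $K$ is covered by $N(K,r)$ balls of radius $r$ centered in $K$. Lemma \ref{lem:gauss} in the appendix shows that
$$g_K(r)^2\asymp\ln N(K,r)+w_K(r)^2/r^2.$$

\section{The lower tail of the infimum}\label{sec:3}
\subsection{A two-sided estimate}
We compare the following two quantities:
$$\Delta(K)=\ln\frac{\bbP(K\not\subset Z)}{\bbP(0\notin Z)}\in[0,u],\qquad \Psi(K)=\inf_{r>0}\{\psi(r)+g_K(r)^2\}.$$

\begin{theo}\label{theo:tail}
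There are universal constants $c,C>0$ such that, for every $d\geq1$, every isotropic Boolean model with convex grains in $\bbR^d$ with $0<u<+\infty$, and every compact $K\subset\bbR^d$,
$$c\,\Psi(K)-C\leq\Delta(K)\leq C\,\Psi(K).$$
In particular, for the extremal shot noise \eqref{eq:M},
$$e^{-u+c\Psi(K)-C}\leq\bbP\big(\min_K M\leq v\big)\leq e^{-u+C\Psi(K)}.$$
\end{theo}

\begin{remark}
By Proposition \ref{prop:depth}, one may replace $\psi$ by $\rho$. Two models with comparable two-point functions therefore have comparable values of $1+\Delta(K)$ for every $K$. The theorem also gives a weak form of Slepian's lemma. If $K'$ is the image of $K$ under a $1$-Lipschitz map, then $g_{K'}\leq g_K$ by the Sudakov--Fernique inequality, so $\Delta(K')\leq C(1+\Delta(K))$.
\end{remark}

\begin{example}
Let $h$ be radial and nonincreasing, as the path-loss functions of \cite{BB} are, and let $R(m)$ be the radius of the ball $\{h>v/m\}$. If $\kappa_d$ is the volume of the unit ball, then
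$$u=\kappa_d\int R(m)^d\,G(dm),\qquad\psi(r)=\kappa_d\int R(m)^{d-1}\min\{R(m),r\sqrt d\}\,G(dm).$$
The theorem needs no assumption on $G$ beyond $0<u<+\infty$.
\end{example}

We deduce Theorem \ref{theo:tail} from three lemmas, whose proofs occupy the next two subsections. The first lemma is an upper bound for sets of small diameter. The other two give two ways for a set to escape the grains: it may contain many distant points, or a small piece of large width.

\begin{lemme}\label{lem:upper}
If $T$ is a compact subset of a ball of radius $r$, then
$$\Delta(T)\leq605\,\psi(r)+w(T)^2/r^2.$$
\end{lemme}

\begin{lemme}\label{lem:second}
For all $r>0$, $\ \Delta(K)\geq\min\{\ln N(K,r),\psi(r)/26\}-\ln2$.
\end{lemme}

\begin{lemme}\label{lem:push}
Let $0<\delta\leq r$ satisfy $\psi(\delta)\leq\psi(r)/10$. If $T$ is a compact subset of a ball of radius $\delta$ and $w(T)^2\geq2600\,r^2\psi(r)$, then
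$$\Delta(T)\geq\tfrac25\psi(r)-\ln4.$$
\end{lemme}

\noindent{\it Proof of Theorem \ref{theo:tail}:}
Cover $K$ by $N(K,r)$ balls of radius $r$ centered in $K$. A union bound, Lemma \ref{lem:upper} and Lemma \ref{lem:gauss}(3) give
$$\Delta(K)\leq\ln N(K,r)+605\,\psi(r)+w_K(r)^2/r^2\leq C(\psi(r)+g_K(r)^2).$$
This is the upper bound.

For the lower bound, write $\Psi=\Psi(K)$ and assume $\Psi>0$. We have $\Psi\leq u$, because $g_K(r)\leq w(K)/r\to0$ as $r\to+\infty$. With $\eta=10^{-5}$, we can therefore choose $0<\delta<r$ such that
$$\psi(r)=\eta\Psi,\qquad\psi(\delta)=\eta\Psi/10.$$
If $\ln N(K,\delta)\geq\eta\Psi$, then Lemma \ref{lem:second} gives $\Delta(K)\geq\eta\Psi/260-\ln2$.

Suppose instead that $\ln N(K,\delta)<\eta\Psi$. The definition of $\Psi$ gives $g_K(r)^2\geq(1-\eta)\Psi$. By Lemma \ref{lem:gauss}(2),
$$w_K(\delta)/r\geq g_K(r)-\sqrt{2\ln N(K,\delta)}\geq\big(\sqrt{1-\eta}-\sqrt{2\eta}\big)\sqrt\Psi>\tfrac12\sqrt\Psi.$$
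So some set $T=K\cap B(z,\delta)$ satisfies $w(T)^2\geq r^2\Psi/4\geq2600\,r^2\psi(r)$. Lemma \ref{lem:push} then gives $\Delta(K)\geq\Delta(T)\geq\frac25\eta\Psi-\ln4$.\CQFD

\subsection{The upper bound}
{\it Proof of Lemma \ref{lem:upper}:}
By stationarity we may assume $T\subset B(0,r)$. For a grain $L$ that contains $0$, let $L^\circ$ be its polar set and let $p_L(y)=\max_{v\in L^\circ}\sca{v}{y}$ be its gauge. Then $y\notin L$ if and only if $p_L(y)\geq1$. Moreover $L^\circ\subset B(0,1/D)$, and $L^\circ$ contains $0$ and $n/D$. Put $m(L)=\bbE\,p_L(X)$. We call $L$ \emph{regular} if $0\in L$ and $r\,m(L)\leq\sqrt d/10$.

\medskip\noindent
{\it Step 1: few grains are irregular.}
We have $m(L)\geq\bbE\sca{n}{X}_+/D=1/(D\sqrt{2\pi})$. Since $p_L$ is $1/D$-Lipschitz, the variance of $p_L(X)$ is at most $1/D^2\leq2\pi\,m(L)^2$. The Paley--Zygmund inequality gives
$$\bbP\big(p_L(X)\geq m(L)/2\big)\geq\frac1{4(1+2\pi)}\geq\frac1{30}.$$
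If $L$ contains $0$ and is not regular, this event implies $20rX/\sqrt d\notin L$. By Proposition \ref{prop:depth} and the concavity of $\psi$,
\begin{equation}\label{eq:irr}
\mu(0\in L,\ L\mbox{ not regular})\leq30\,\bbE\,\rho\big(20r|X|/\sqrt d\big)\leq30\,\psi(20r)\leq600\,\psi(r).
\end{equation}

\noindent
{\it Step 2: rotating the regular grains.}
Fix regular grains $L_1,\dots,L_k$ with depths $D_1,\dots,D_k$, and let $O_1,\dots,O_k$ be independent Haar rotations. Put $a_i=dD_i^2/(12r^2)$ and $A=\sum_ia_i$. We claim that
\begin{equation}\label{eq:rot}
\bbP\Big(T\not\subset\bigcup_iO_i^{-1}L_i\Big)\leq\exp\big(w(T)^2/r^2-A/2\big).
\end{equation}
For $d\times d$ matrices $U_1,\dots,U_k$, define
$$F(U)=\max_{t\in T}\sum_ia_i\,p_{L_i}(U_it).$$
This function is convex and positively homogeneous, and the event in \eqref{eq:rot} implies $F(O)\geq A$.

Let $\Gamma_1,\dots,\Gamma_k$ be independent $d\times d$ matrices with standard Gaussian entries. In the polar decomposition $\Gamma_i=O_i|\Gamma_i|$, the factor $O_i$ is Haar distributed and independent of $|\Gamma_i|$. By invariance, $\bbE|\Gamma_i|=\beta I$ for some $\beta>0$. H\"older's inequality for the singular values gives
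$$d^2=\bbE\,{\rm tr}|\Gamma_1|^2\leq\big(\bbE\,{\rm tr}|\Gamma_1|\big)^{2/3}\big(\bbE\,{\rm tr}|\Gamma_1|^4\big)^{1/3}=(\beta d)^{2/3}\big(d^2(2d+1)\big)^{1/3},$$
so that $\beta^2\geq d/3$. Since $\bbE[\Gamma\mid O]=\beta O$, Jensen's inequality yields $\bbE\,e^{F(O)}\leq\bbE\,e^{F(\Gamma)/\beta}$.

View $\Gamma$ as a single $kd\times d$ matrix. Then $F(\Gamma)$ is the maximum of $\sca{\Gamma t}{v}$ over $t\in T$ and $v\in\cV=a_1L_1^\circ\times\dots\times a_kL_k^\circ$. The set $\cV$ lies in the centered ball of radius $R$, where
$$R^2=\sum_i\frac{a_i^2}{D_i^2}=\frac{dA}{12r^2},\qquad\mbox{and}\qquad w(\cV)=\sum_ia_i\,m(L_i)\leq\frac{A\sqrt d}{10r}.$$
The function $F$ is $rR$-Lipschitz for the Hilbert--Schmidt norm, and $r^2R^2/\beta^2\leq A/4$. Chevet's inequality \eqref{eq:chevet} and Gaussian concentration give
\begin{eqnarray*}
\ln\bbE\,e^{F(\Gamma)/\beta}&\leq&\frac{\sqrt2\,r\,w(\cV)}{\beta}+\frac{\sqrt2\,R\,w(T)}{\beta}+\frac{r^2R^2}{2\beta^2}\\
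&\leq&\frac{\sqrt6}{10}A+\frac{w(T)^2}{r^2}+\frac{r^2R^2}{\beta^2}\ \leq\ \frac A2+\frac{w(T)^2}{r^2}.
\end{eqnarray*}
Now \eqref{eq:rot} follows from Markov's inequality.

\medskip\noindent
{\it Step 3: averaging.}
The regular grains form a finite Poisson process. Its law is unchanged when the grains are rotated independently around $0$. By \eqref{eq:rot} and the formula for the Laplace functional,
$$\ln\bbP(T\not\subset Z)\leq\frac{w(T)^2}{r^2}-\int_{\{L\ {\rm regular}\}}\Big(1-e^{-dD^2/(24r^2)}\Big)\,d\mu.$$
Let $\mathcal E$ be a standard exponential variable. By Proposition \ref{prop:depth} and concavity,
$$\int_{\{D>0\}}e^{-dD^2/(24r^2)}\,d\mu=\bbE\,\mu\big(0<D\leq r\sqrt{24\mathcal E/d}\big)\leq\psi(5r)\leq5\psi(r).$$
We conclude with \eqref{eq:irr} and $\mu(D>0)=u$.\CQFD

\subsection{The lower bounds}
{\it Proof of Lemma \ref{lem:second}:}
Take $N=N(K,r)$ points of $K$ that are $r$-separated, and let $U$ be the number of them that lie outside $Z$. Then $\bbE U=Ne^{-u}$. By Proposition \ref{prop:depth}, $\bbE U^2\leq Ne^{-u}+N^2e^{-u-\psi(r)/26}$. Hence
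$$\bbP(K\not\subset Z)\geq\frac{(\bbE U)^2}{\bbE U^2}\geq\frac{e^{-u}}{N^{-1}+e^{-\psi(r)/26}}.$$
The lemma follows.\CQFD

\noindent{\it Proof of Lemma \ref{lem:push}:}
We may assume $T\subset B(0,\delta)$. Passing to a subset, we may also assume that $T$ is finite and that $w=w(T)$ satisfies $w^2\geq2592\,r^2\psi(r)$. Consider the shallow grains,
$$\cA=\{L;\ 0<D\leq r/\sqrt d\}.$$
Using only these grains, we select a point $t^*\in T$ that has a good chance of avoiding them all.

Let $k$ be the number of grains of the process in $\cA$. Its mean is at most $\psi(r)$, so $\bbP(k\leq2\psi(r))\geq1/2$. If $k=0$ or $k>2\psi(r)$, we let $t^*$ be a fixed point of $T$. Now condition on $k$, with $1\leq k\leq2\psi(r)$, so that $w\geq36r\sqrt k$. The normals $n_1,\dots,n_k$ are independent and uniform. Multiplying them by independent copies of $|X|$, we obtain independent standard Gaussian vectors $X_1,\dots,X_k$. Put
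$$\bar X=k^{-1/2}\sum_iX_i,\qquad X_i^\perp=X_i-k^{-1/2}\bar X,$$
and let $t^*$ maximize $\sca{\bar X}{t}$ over $T$. The family $(X_i^\perp)$ is independent of $\bar X$.

The variable $\sca{\bar X}{t^*}$ has mean $w$ and variance at most $\delta^2$. Hence the event
$$E_1=\{\sca{\bar X}{t^*}\geq w/2,\ |\bar X|\leq6\sqrt d\}$$
has probability at least $1-4\delta^2/w^2-1/36\geq1/2$. Given $\bar X$, the event
$$E_2=\{|\sca{X_i^\perp}{t^*}|\leq6\delta\mbox{ and }|X_i^\perp|\leq6\sqrt d\mbox{ for all }i\}$$
requires $(X_i^\perp)$ to lie in a fixed symmetric convex set. By Anderson's inequality, its probability is at least the probability that $k$ independent standard Gaussian vectors lie in that set. By Chebyshev's inequality, this is at least $(17/18)^k\geq e^{-k/17}$.

On $E_1\cap E_2$ we have, for every $i$,
$$\sca{X_i}{t^*}\geq\frac w{2\sqrt k}-6\delta\geq12r,\qquad|X_i|\leq12\sqrt d.$$
Thus $\sca{n_i}{t^*}\geq r/\sqrt d$, and by \eqref{eq:half} the point $t^*$ avoids the $i$-th grain. Altogether, $t^*$ avoids all the grains in $\cA$ with probability at least $\frac14e^{-2\psi(r)/17}$.

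The grains outside $\cA$ are independent of this construction. For every $t\in T$, Proposition \ref{prop:depth} gives
$$\mu(L\notin\cA,\ t\in L)\leq u-\mu(\cA)+\rho(|t|)\leq u-\Big(1-\frac1e-\frac1{10}\Big)\psi(r).$$
Since $1-\frac1e-\frac1{10}-\frac2{17}>\frac25$, we obtain $\bbP(t^*\notin Z)\geq\frac14\exp(-u+\frac25\psi(r))$.\CQFD

\section{The max-stable case}\label{sec:4}
In this section $G(dm)=m^{-2}dm$, and $h$ is a log-concave probability density with $\{h>0\}$ open. Then $M$ is max-stable with unit Fr\'echet margins. The set $Z_\lambda=\{M>1/\lambda\}$ is a Boolean model with $u=\lambda$. Its intensity is $\lambda\mu_1$, where $\mu_1$ corresponds to the image $Q_1$ of Lebesgue measure under $s\mapsto\{h>s\}$. We define
$$\tau_K=\frac1{\min_KM},\qquad r_h=\frac{\sqrt d}{\|\nabla h\|},\qquad\|\nabla h\|=\int_0^\infty S(\{h>s\})\,ds.$$
Thus $\|\nabla h\|$ is the total variation of $h$. Since $\{\tau_K\geq\lambda\}=\{K\not\subset Z_\lambda\}$, the variable $\tau_K$ is distributed as the time needed to cover $K$ by grains that arrive at rate $\mu_1$.

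\subsection{The order of the infimum}
Theorem \ref{theo:tail} gives $\Delta(K)$ only up to a constant factor, which is not enough to decide whether $K$ is likely to be covered. The second item below settles this question.

\begin{theo}\label{theo:cover}
The following statements hold with universal constants, for every $d\geq1$, every $h$ as above and every compact $K\subset\bbR^d$.
\begin{enumerate}
\item For $\lambda>0$, put $\Psi_\lambda=\inf_{r>0}\{\lambda\min\{1,r/r_h\}+g_K(r)^2\}$. Then
$$e^{-\lambda+c\Psi_\lambda-C}\leq\bbP(\tau_K\geq\lambda)\leq e^{-\lambda+C\Psi_\lambda}.$$
\item Put $H=1+g_K(r_h)^2$. For all $\lambda>0$,
$$\bbP(\tau_K<\lambda)\leq C\lambda/H,\qquad\bbP(\tau_K\geq\lambda)\leq e^{CH-\lambda/2}.$$
Consequently,
$$\bbE\Big[\frac1{\min_KM}\Big]\asymp1+g_K(r_h)^2.$$
\end{enumerate}
\end{theo}

Log-concavity is used only through the next lemma.

\begin{lemme}\label{lem:logc}
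We have $0<r_h<+\infty$, and $\mu_1(\sqrt d\,D>s)\leq e^{-s/r_h}$ for all $s\in\bbR$.
\end{lemme}

The two lemmas that follow bound the mean damage that a single grain does to a set. It is measured first by entropy and then by width.

\begin{lemme}\label{lem:entropy}
Assume $r_h=1$, and put $F(T)=\ln\max\{\#T,1\}$. For every finite $1$-separated set $T$,
$$\int\big(F(T)-F(T\setminus L)\big)\,\mu_1(dL)\leq C.$$
\end{lemme}

\begin{lemme}\label{lem:width}
Assume $r_h=1$. For every finite subset $T$ of a ball of radius $1$ with $w(T)\geq1$,
$$\int\big(w(T)-w(T\setminus L)\big)\,\mu_1(dL)\leq C/w(T).$$
\end{lemme}

\noindent{\it Proof of Theorem \ref{theo:cover}:}
After a dilation we may assume $r_h=1$. The function $\psi$ of the model $Z_\lambda$ satisfies $\psi(r)\leq\lambda\min\{1,r\}$ by its definition. By Proposition \ref{prop:depth} and Lemma \ref{lem:logc},
$$\psi(r)\geq\lambda\mu_1(0<\sqrt d\,D\leq r)\geq\lambda(1-e^{-r}).$$
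So the first item follows from Theorem \ref{theo:tail}. Choose for $r$ a small universal constant in the upper bound, and use $g_K(r)\leq g_K(1)/r$ from Lemma \ref{lem:gauss}(1). This gives $\bbP(\tau_K\geq\lambda)\leq e^{CH-\lambda/2}$.

It remains to bound $\bbP(\tau_K<\lambda)=\bbP(K\subset Z_\lambda)$. Let $T_0\subset K$ be finite, and let $F$ be a nondecreasing function on the subsets of $T_0$ with $F(\emptyset)=0$. Suppose that
\begin{equation}\label{eq:drift}
\int\big(F(T)-F(T\setminus L)\big)\,\mu_1(dL)\leq C\quad\mbox{for all }T\subset T_0.
\end{equation}
Let grains arrive in time at rate $\mu_1$, and let $T_\lambda$ be the part of $T_0$ that is still uncovered at time $\lambda$. This is a Markov chain with finitely many states and total jump rate at most $\#T_0$. Dynkin's formula gives $\bbE[F(T_0)-F(T_\lambda)]\leq C\lambda$. Therefore
\begin{equation}\label{eq:dynkin}
\bbP(K\subset Z_\lambda)\leq\bbP(T_\lambda=\emptyset)\leq C\lambda/F(T_0).
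\end{equation}

Put $g=g_K(1)$. If $g\leq8$, it suffices to consider one point of $K$, which is covered with probability $1-e^{-\lambda}\leq\lambda$. If $g>8$, Lemma \ref{lem:gauss}(2) shows that $\ln N(K,1)\geq g^2/8$ or $w_K(1)\geq g/2$.

In the first case, take for $T_0$ a $1$-separated subset of $K$ of largest cardinality, and take $F$ from Lemma \ref{lem:entropy}. In the second case, there is a finite $T_0\subset K$, contained in a ball of radius $1$, with $w(T_0)\geq1+g/4$. We take $F(T)=(w(T)-1)_+^2$. Then $F(T)-F(T\setminus L)$ vanishes if $w(T)\leq1$, and is otherwise at most $2w(T)(w(T)-w(T\setminus L))$. So \eqref{eq:drift} follows from Lemma \ref{lem:width}.

In both cases $F(T_0)\geq g^2/16$, and \eqref{eq:dynkin} gives $\bbP(\tau_K<\lambda)\leq C\lambda/H$. The two tail bounds imply the estimate of $\bbE\tau_K$.\CQFD

\subsection{The effect of a single grain}
{\it Proof of Lemma \ref{lem:logc}:}
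Put $L_a=\{h>e^{-a}\}$ for $a>-\ln\sup h$. Since $h$ is log-concave, the support function of $L_a$ is concave in $a$. Hence $D_z(L_a)$ is a concave function of $(z,a)$, as a minimum of such functions. By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave. So
$$\varphi(t)=\mu_1(D>t)=\iint1_{\{D_z(L_a)>t\}}\,e^{-a}\,dz\,da$$
is log-concave. We have $\varphi(0)=1$ and $\varphi(t)>0$ for small $t>0$, so $\ln\varphi$ is finite and concave near $0$. By \eqref{eq:deriv} and monotone convergence, its right derivative at $0$ is $-\|\nabla h\|$. This number is therefore finite, and $\ln\varphi(t)\leq-t\|\nabla h\|$ for all real $t$.\CQFD

In the next two proofs we write $Y=\sqrt d\,D$, so that $\mu_1(Y>s)\leq e^{-s}$ for all real $s$. By stationarity, the origin may be placed anywhere.

\medskip\noindent{\it Proof of Lemma \ref{lem:entropy}:}
We first show that every $1$-separated set $A$ with $k\geq3$ points satisfies
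\begin{equation}\label{eq:contain}
\mu_1(A\subset L)\leq C/\sigma^2,\qquad\mbox{where }\sigma=\ln k.
\end{equation}
Suppose that ${\rm diam}\,A\geq\sigma^2$. Place the origin so that $A$ contains two opposite points $\pm t$ with $|t|\geq\sigma^2/2$. If $A\subset L$, then $|\sca{n}{t}|<D$ by \eqref{eq:half}. By \eqref{eq:small},
$$\mu_1(A\subset L)\leq\frac2{|t|}\int Y_+\,d\mu_1\leq\frac4{\sigma^2}.$$

Suppose now that ${\rm diam}\,A<\sigma^2$, and put $J=\lceil2\log_2\sigma\rceil$. Let $A_0=A$, and let $A_j$ be a maximal $2^j$-separated subset of $A_{j-1}$. The set $A_J$ has a single point, so $\#A_{j-1}\geq k^{1/J}\#A_j$ for some $j\leq J$. Every point of $A_{j-1}$ is within distance $2^j$ of $A_j$. Hence there is $z\in A_j$ such that $A'=A_{j-1}\cap B(z,2^j)$ has at least $k^{1/J}$ points. Place the origin at $z$. Since $A'$ is $2^{j-1}$-separated, Sudakov's minoration gives
$$w(A')\geq c\,2^j\sqrt{\sigma/J}.$$
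The function $f(\theta)=\max_{t\in A'}\sca{\theta}{t}$ is $2^j$-Lipschitz, with mean at least $w(A')/\sqrt d$. By concentration on the sphere, $\sqrt d\,f(\theta)\geq w(A')/2$ with probability at least $1-2e^{-c\sigma/J}$. If $A\subset L$, then $D>f(n)\geq0$. Therefore
$$\mu_1(A\subset L)\leq2e^{-c\sigma/J}+\mu_1\big(Y>w(A')/2\big)\leq2e^{-c\sigma/J}+e^{-c\sqrt{\sigma/J}}\leq C/\sigma^2.$$
This proves \eqref{eq:contain}.

Now let $N=\#T\geq2$, the other cases being trivial. Put $\ell(L)=F(T)-F(T\setminus L)$ and $q(L)=\#(T\cap L)/N$, so that $\int q\,d\mu_1=1$. If $q\leq1/2$, then $\ell=-\ln(1-q)\leq2q$. Thus $\ell\leq4q+(\ell-2)_+$ in all cases, and $\ell\leq\ln N$.

Let $2\leq s<\ln N$, and let $A$ be a uniformly chosen subset of $T$ with $k=\lfloor e^s/2\rfloor\geq3$ points. If $\ell(L)>s$, then $\#(T\setminus L)<Ne^{-s}$, so that $A\subset L$ with probability at least $1-ke^{-s}\geq1/2$. By Fubini's theorem and \eqref{eq:contain}, $\mu_1(\ell>s)\leq C/s^2$. It follows that
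$$\int\ell\,d\mu_1\leq4+\int_2^\infty Cs^{-2}\,ds,$$
which is a universal bound.\CQFD

\noindent{\it Proof of Lemma \ref{lem:width}:}
Assume $T\subset B(0,1)$ and write $w=w(T)$. By \eqref{eq:half}, $T\setminus L$ contains $\{t\in T;\ \sqrt d\sca{n}{t}\geq Y\}$. For a fixed real $y$, put $T'=\{t\in T;\ \sqrt d\sca{\theta}{t}\geq y\}$. We will prove that
\begin{equation}\label{eq:loss}
w-\bbE\,w(T')\leq\frac Cw\,(1+y_+)^4\,e^{-y_-^2/4}.
\end{equation}
The lemma follows on integrating over $y=Y$, because $n$ is uniform and independent of $Y$, and $\mu_1(j<Y\leq j+1)\leq e^{-j}$ for every integer $j$.

Let $X,X'$ be independent standard Gaussian vectors. Take $\theta=X'/|X'|$ and put $\chi=|X'|/\sqrt d$, so that $T'=\{t\in T;\ \sca{X'}{t}\geq y\chi\}$. Let $s$ be a point of $T'$ that depends only on $X'$, with $s=0$ if $T'$ is empty. The left-hand side of \eqref{eq:loss} is the expectation of
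$$\ell=\max_{t\in T}\sca{X}{t}-\max_{t\in T'\cup\{s\}}\sca{X}{t}.$$
We tilt $X$ towards $X'$ until the maximizer enters $T'$. For $0\leq k\leq k_0=\lfloor w\rfloor$, let $t_k$ maximize $\sca{X+(k/w)X'}{t}$ over $T$.

If $t_0\in T'$, then $\ell=0$. Since $t_0$ is independent of $\theta$, we have $\bbP(t_0\notin T')\leq e^{-y_-^2/2}$. By the Cauchy--Schwarz inequality, it is enough to show that
\begin{equation}\label{eq:L2}
\|\ell_+\|_2\leq C(1+y_+)^4/w.
\end{equation}

Fix $k$ and put $a=k/w\leq1$. The vectors
$$\tilde X=\frac{X+aX'}{\sqrt{1+a^2}},\qquad\tilde X'=\frac{X'-aX}{\sqrt{1+a^2}}$$
are independent and standard, and $t_k$ maximizes $\sca{\tilde X}{t}$. Therefore
$$\sqrt{1+a^2}\,\sca{X'}{t_k}=k+\zeta_k,\qquad\zeta_k=a\Big(\max_{t\in T}\sca{\tilde X}{t}-w\Big)+\sca{\tilde X'}{t_k}.$$
By Gaussian concentration, $\|\zeta_k\|_{16}\leq C$ and $\|\chi\|_{16}\leq C$. For $k\geq1$, let $E_k=\{\sca{X'}{t_k}<y_+\chi\}$. On $E_k$ we have $k<|\zeta_k|+\sqrt2\,y_+\chi$, so that
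$$\bbP(E_k)^{1/4}\leq C(1+y_+)^4k^{-4}.$$
Outside $E_k$ we have $t_k\in T'$. The optimality of $t_k$ then gives
$$\ell\leq\sca{X}{t_0-t_k}\leq\ell_k,\qquad\mbox{where }\ell_k=\frac kw\sca{X'}{t_k-t_0}\geq0.$$
Moreover $\|\ell_k\|_4\leq Ck^2/w$. Considering the first $k\geq1$ for which $E_k$ fails, we obtain
$$\ell_+\leq\ell_1+\sum_{k=2}^{k_0}1_{E_{k-1}}\ell_k+1_{E_{k_0}}|\ell|.$$
Finally, $|\ell|\leq2|\max_T\sca{X}{t}|+|\sca{X}{s}|$, so $\|\ell\|_4\leq Cw$. H\"older's inequality yields
$$\|\ell_+\|_2\leq\frac Cw+C(1+y_+)^4\Big(\sum_{k\geq2}\frac{k^2}{(k-1)^4\,w}+\frac w{k_0^4}\Big).$$
This proves \eqref{eq:L2}.\CQFD

\subsection{Applications}
Our first application is a tail bound that involves the set only through its width, as the Gaussian concentration inequality does for Gaussian maxima.

\begin{corol}\label{cor:23}
For all $\lambda>0$,
$$\bbP(\tau_K\geq\lambda)\leq\exp\Big(-\lambda+C\big(\lambda w(K)/r_h\big)^{2/3}\Big).$$
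Put $r_*=(r_hw(K)^2/\lambda)^{1/3}$. If ${\rm diam}\,K\leq r_*\leq r_h$, then conversely
$$\bbP(\tau_K\geq\lambda)\geq c\exp\Big(-\lambda+c\big(\lambda w(K)/r_h\big)^{2/3}\Big).$$
\end{corol}
{\it Proof:}
We may assume $w(K)>0$. Both $\lambda r_*/r_h$ and $w(K)^2/r_*^2$ equal $(\lambda w(K)/r_h)^{2/3}$. For the upper bound, take $r=r_*$ in $\Psi_\lambda$ and use $g_K(r)\leq w(K)/r$. For the lower bound, the first term in $\Psi_\lambda$ is at least $\lambda r_*/r_h$ when $r\geq r_*$. When $r\leq r_*$, Lemma \ref{lem:gauss} gives $g_K(r)\geq g_K(r_*)\geq c\,w(K)/r_*$.\CQFD

In high dimension, small balls can have any prescribed width and an arbitrarily small diameter. So the exponent $2/3$ cannot be improved.

Next, let $L$ be a grain and $h=1_L/V(L)$. Then $Z_\lambda$ is a union of randomly placed and randomly rotated copies of $L$, and $\lambda$ is their density.

\begin{corol}\label{cor:copies}
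The expected density at which random congruent copies of $L$ cover a compact set $K$ is
$$\bbE\tau_K\asymp1+g_K\big(\sqrt d\,V(L)/S(L)\big)^2.$$
In particular,
$$\bbE\tau_{B(0,R)}\asymp1+d\ln\Big(1+\frac{R^2S(L)^2}{d\,V(L)^2}\Big).$$
Among all grains of given volume, the ball minimizes $\bbE\tau_K$ up to a universal factor, for every $K$.
\end{corol}
{\it Proof:}
The first formula is Theorem \ref{theo:cover}. Let $K=B(0,R)$. For $R\leq r$, Lemma \ref{lem:gauss} gives $g_K(r)\asymp w(K)/r\asymp R\sqrt d/r$. For $R\geq r$, we have $w_K(r)\asymp r\sqrt d$ and $(R/r)^d\leq N(K,r)\leq(3R/r)^d$. In both cases $g_K(r)^2\asymp d\ln(1+R^2/r^2)$. The last claim follows from the isoperimetric inequality, because $g_K$ is nonincreasing.\CQFD

For example, random copies of any convex body need a density at least $c\,d\ln(d+1)$ to cover a ball of the same volume. This is the order of Rogers' bound \cite{Ro} for coverings of the whole space.

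Since the constants do not depend on the dimension, the results extend to Brown--Resnick processes \cite{KSH}. Let $W$ be a centered Gaussian process on a countable set $T$, and put $\sigma(s,t)=\|W(s)-W(t)\|_2$. Let $W_i$ be independent copies of $W$, and let $(m_i)$ be an independent Poisson process with intensity $m^{-2}dm$. The associated Brown--Resnick process is
$$\eta(t)=\sup_im_i\exp\big(W_i(t)-\tfrac12\bbE W(t)^2\big),\quad t\in T.$$
Let $g(r)$ be the expected supremum of the centered Gaussian process on $T$ with covariance $\exp(-\sigma(s,t)^2/(2r^2))$.

\begin{corol}\label{cor:BR}
With universal constants,
$$\bbE\Big[\sup_{t\in T}\frac1{\eta(t)}\Big]\asymp1+g(1)^2\asymp1+\gamma_2\big(T,\min\{\sigma,1\}\big)^2.$$
If $T$ is finite, then for all $\lambda>0$,
$$1+\lambda+\ln\bbP\big(\min_T\eta\leq1/\lambda\big)\asymp1+\inf_{r>0}\{\lambda\min\{1,r\}+g(r)^2\}.$$
\end{corol}
{\it Proof:}
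Suppose $T$ is finite, and represent $W(t)=\sca{X}{y_t}$ with $y_t\in\bbR^d$. Let $h$ be the standard Gaussian density, so that $h(y-x)=h(x)\exp(\sca{x}{y}-|y|^2/2)$. For $v_t>0$,
\begin{eqnarray*}
-\ln\bbP\big(M(y_t)\leq v_t\mbox{ for all }t\big)&=&\int\max_t\frac{h(y_t-x)}{v_t}\,dx\\
&=&\bbE\max_t\frac{e^{W(t)-\bbE W(t)^2/2}}{v_t}.
\end{eqnarray*}
So $(M(y_t))$ has the law of $(\eta(t))$. Here $\|\nabla h\|=\bbE|X|\asymp\sqrt d$, that is, $r_h\asymp1$. Theorem \ref{theo:cover} and Lemma \ref{lem:gauss}(1) give the bounds in terms of $g$. The bound on the expectation passes to countable $T$ by monotone convergence. The comparison with $\gamma_2$ is the majorizing measure theorem.\CQFD

\appendix
\section{Gaussian tools}
We use the following classical results, for which we refer to \cite{LT,Ve}. All Gaussian processes are centered.
\begin{itemize}
\item {\it Sudakov--Fernique inequality.} If two Gaussian processes satisfy $\|\xi_s-\xi_t\|_2\leq\|\xi'_s-\xi'_t\|_2$ for all $s,t$, then $\bbE\sup\xi\leq\bbE\sup\xi'$.
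\item {\it Sudakov's minoration.} The maximum of $N$ jointly Gaussian variables at mutual $L^2$ distance at least $a$ has mean at least $ca\sqrt{\ln N}$.
\item {\it Concentration.} If $f$ is $1$-Lipschitz, then $f(X)$ has variance at most $1$ and $\bbE\,e^{s(f(X)-\bbE f(X))}\leq e^{s^2/2}$ for all real $s$. The same holds for the supremum of a bounded Gaussian process with variances at most $1$. On the sphere, for $a\geq0$, we have $\bbP(|f(\theta)-\bbE f(\theta)|\geq a)\leq2e^{-cda^2}$ and $\bbP(\theta_1\geq a)\leq e^{-da^2/2}$.
\item {\it Anderson's inequality} \cite{An}. Adding an independent vector to a Gaussian vector does not increase the probability of a symmetric convex set.
\item {\it Chevet's inequality.} If $T\subset B(0,r)$ and $\cV\subset B(0,R)$ are compact and $\Gamma$ has independent standard Gaussian entries, then
\begin{equation}\label{eq:chevet}
\bbE\max_{t\in T,\,v\in\cV}\sca{\Gamma t}{v}\leq\sqrt2\,\big(r\,w(\cV)+R\,w(T)\big).
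\end{equation}
This form follows from the Sudakov--Fernique inequality and the bound $|t\otimes v-t'\otimes v'|^2\leq2R^2|t-t'|^2+2r^2|v-v'|^2$.
\end{itemize}

\begin{lemme}\label{lem:gauss}
Let $K$ be compact and let $r,\delta>0$.
\begin{enumerate}
\item The function $g_K$ is nonincreasing, $g_K(r)\leq w(K)/r$, and $g_K(r/a)\leq a\,g_K(r)$ for $a\geq1$.
\item $g_K(r)\leq\sqrt{2\ln N(K,\delta)}+w_K(\delta)/r$.
\item $\sqrt{\ln N(K,r)}+w_K(r)/r\leq C\,g_K(r)$.
\end{enumerate}
\end{lemme}
{\it Proof:}
We have $\|\xi(y/r)-\xi(y'/r)\|_2^2=2(1-e^{-b})$ with $b=|y-y'|^2/(2r^2)$. This quantity is increasing and concave in $b$, and is at most $2b$. The first item therefore follows from the Sudakov--Fernique inequality.

For the second item, cover $K$ by $N=N(K,\delta)$ sets $K\cap B(z,\delta)$ with $z\in K$. By the first item, the maximum of $\xi(\cdot/r)$ over each of them has mean at most $w_K(\delta)/r$. By concentration, the largest of the $N$ deviations from these means has expectation at most $\sqrt{2\ln N}$.

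For the third item, Sudakov's minoration gives $\sqrt{\ln N(K,r)}\leq Cg_K(r)$. Within a ball of radius $r$ we have $b\leq2$, hence $1-e^{-b}\geq cb$. The Sudakov--Fernique inequality then gives $w_K(r)/r\leq Cg_K(r)$.\CQFD

\begin{thebibliography}{99}
\bibitem{An} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. {\it Proc. Amer. Math. Soc.} 6 (1955), 170--176.
\bibitem{BB} F. Baccelli and B. B{\l}aszczyszyn. {\it Stochastic Geometry and Wireless Networks}. Now Publishers, 2009.
\bibitem{BE} H. Bierm\'e and A. Estrade. Covering the whole space with Poisson random balls. {\it ALEA} 9 (2012), 213--229.
\bibitem{BGLPS} B. Bukh, J. Gao, X. Liu, O. Pikhurko and S. Sun. Covering large-dimensional Euclidean spaces by random translates of a given convex body. arXiv:2510.25685.
\bibitem{BCL} P. B\"urgisser, F. Cucker and M. Lotz. Coverage processes on spheres and condition numbers for linear programming. {\it Ann. Probab.} 38 (2010), 570--604.
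\bibitem{DHN} K. D\c{e}bicki, E. Hashorva and S. Novikov. Expected infimum and persistence probabilities of log-normal stationary Brown--Resnick processes. arXiv:2609.12321.
\bibitem{DLP} J. Ding, J.~R. Lee and Y. Peres. Cover times, blanket times, and majorizing measures. {\it Ann. of Math.} 175 (2012), 1409--1471.
\bibitem{DMS} S. Dirksen, S. Mendelson and A. Stollenwerk. Sharp estimates on random hyperplane tessellations. arXiv:2201.05204.
\bibitem{Do} C. Dombry. Extremal shot noises, heavy tails and max-stable random fields. {\it Extremes} 15 (2012), 129--158.
\bibitem{Ha} P. Hall. On the coverage of $k$-dimensional space by $k$-dimensional spheres. {\it Ann. Probab.} 13 (1985), 991--1002.
\bibitem{Ja} S. Janson. Random coverings in several dimensions. {\it Acta Math.} 156 (1986), 83--118.
\bibitem{KSH} Z. Kabluchko, M. Schlather and L. de Haan. Stationary max-stable fields associated to negative definite functions. {\it Ann. Probab.} 37 (2009), 2042--2065.
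\bibitem{Ka} J.-P. Kahane. Recouvrements al\'eatoires et th\'eorie du potentiel. {\it Colloq. Math.} 60/61 (1990), 387--411.
\bibitem{LT} M. Ledoux and M. Talagrand. {\it Probability in Banach Spaces}. Springer, 1991.
\bibitem{MP} M.~B. Marcus and G. Pisier. {\it Random Fourier Series with Applications to Harmonic Analysis}. Princeton University Press, 1981.
\bibitem{Mo} J. Mourtada. Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.
\bibitem{Pr} A. Pr\'ekopa. On logarithmic concave measures and functions. {\it Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\bibitem{Ro} C.~A. Rogers. A note on coverings. {\it Mathematika} 4 (1957), 1--6.
\bibitem{Sch} R. Schneider. {\it Convex Bodies: The Brunn--Minkowski Theory}, second edition. Cambridge University Press, 2014.
\bibitem{Sh} L.~A. Shepp. Covering the circle with random arcs. {\it Israel J. Math.} 11 (1972), 328--345.
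\bibitem{Sm} R.~L. Smith. Max-stable processes and spatial extremes. Unpublished manuscript, 1990.
\bibitem{Ta87} M. Talagrand. Regularity of Gaussian processes. {\it Acta Math.} 159 (1987), 99--149.
\bibitem{Ta99} M. Talagrand. Intersecting random half cubes. {\it Random Structures Algorithms} 15 (1999), 436--449.
\bibitem{Ve} R. Vershynin. {\it High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{WT} J.~L. Wadsworth and J.~A. Tawn. Dependence modelling for spatial extremes. {\it Biometrika} 99 (2012), 253--272.
\bibitem{Xu} C. Xu. Sharp threshold for the Ising perceptron model. arXiv:1905.05978.
\bibitem{Zh} Y. Zhou. The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori. arXiv:2609.02156.
\end{thebibliography}

\end{document}
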